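\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\begin{document}

\begin{center}
{\Large\bf ALL EXACT SOLUTIONS OF OPEN AND CLOSED COSMOLOGIES WITH POWER LAW BULK VISCOSITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
Open and closed Robertson--Walker models with pressure $p=\epsilon\rho$ and bulk viscosity $\zeta=\zeta_0\rho^n$ are classified according to their solvability, for all real $n$ and $\epsilon$. The general solution is given for $n=1/2$, for $\epsilon=-1/3$, and for six isolated pairs $(n,\epsilon)$. Three of the six have the string value $n=3/2$ and are obtained from a duality with constant viscosity. In every other case it is proved that not even one solution of positive density can be written, explicitly or parametrically, with algebraic functions, quadratures, elliptic functions and solutions of linear differential equations.
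\end{quote}

\begin{center}
PACS numbers~~~98.80.Jk, 04.20.Jb, 02.30.Hq
\end{center}

\section{Introduction}

Pimentel and Diaz-Rivera \cite{PD} looked for exact isotropic universes whose viscosity is a power of the energy density. They gave several flat solutions, but with spatial curvature they solved only the case $n=0$, $\epsilon=-1/3$. Beesham \cite{Bee} related their solutions to earlier ones. The earlier work includes that of Heller, Klimek and Suszycki \cite{HKS}, who solved the radiation model with constant viscosity, and that of Murphy \cite{Mur} and Barrow \cite{Bar}. The curved models have otherwise been treated mostly by qualitative methods \cite{BK}; see the reviews \cite{Rev}. In this paper we determine all the curved models that have an exact solution, and we solve them.

We take the line element
\begin{equation}
ds^2=dt^2-a^2(t)\left[\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right]
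\end{equation}
and an Eckart fluid with
\begin{equation}
p=\epsilon\rho,\qquad \zeta=\zeta_0\rho^n,\qquad \zeta_0>0,\quad \rho>0 .
\end{equation}
The field equations, without cosmological constant, are
\begin{equation}
y:=\dot a^2+k=\frac{8\pi G}{3}\rho a^2,\qquad
\frac{2\ddot a}{a}+\frac{y}{a^2}=-8\pi G\left(p-3\zeta\frac{\dot a}{a}\right).
\label{eq:rho}
\end{equation}
Eliminating $\rho$ gives
\begin{equation}
a\ddot a+\alpha y=\beta\,\dot a\,a^{1-2n}y^n,\qquad
\alpha=\frac{1+3\epsilon}{2},\quad
\beta=12\pi G\zeta_0\left(\frac{3}{8\pi G}\right)^{n}.
\label{eq:main}
\end{equation}

We use the word ``exact'' in a wide sense. Consider towers $\C=F_0\subset F_1\subset F_2\subset\cdots$ of fields of meromorphic functions of a parameter $\tau$ on a disc, where $F_i$ is obtained from $F_{i-1}$ by adjoining one of the following:
\begin{enumerate}
\item[(a)] a function algebraic over $F_{i-1}$;
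\item[(b)] an integral of an element of $F_{i-1}$;
\item[(c)] the entries of a fundamental matrix of a linear differential system, of any order, with coefficients in $F_{i-1}$;
\item[(d)] Weierstrass functions $\wp(f)$ and $\wp'(f)$, with $f\in F_{i-1}$.
\end{enumerate}
The elements of such fields will be called \emph{classical} (compare \cite{Ume}). They include all finite compositions of elementary, elliptic, Bessel, hypergeometric and Heun functions, and their integrals. A solution of Eq.~(\ref{eq:main}) is \emph{exact} if some arc of it can be written as $t=t(\tau)$, $a=a(\tau)$ with classical functions.

\begin{theorem}
Let $k=\pm1$ and let $n,\epsilon$ be real. If $n=1/2$, or $\epsilon=-1/3$, or $(n,\epsilon)$ is one of
\begin{equation}
(0,\tfrac13),\quad (0,-\tfrac19),\quad (0,-\tfrac59),\quad
(\tfrac32,1),\quad (\tfrac32,\tfrac19),\quad (\tfrac32,-\tfrac79),
\label{eq:list}
\end{equation}
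then every solution with $\rho>0$ is exact. In all other cases no solution with $\rho>0$ is exact.
\end{theorem}

The two continuous families are elementary, and the cases with $n=0$ reduce to tabulated equations. To our knowledge the cases with $n=3/2$ are new, and so is the last statement, which is the main result.

When $k\ne0$, $n\neq1/2$ and $\alpha\ne0$ we shall use the variables
\begin{equation}
Y=\frac{\dot a^2}{y},\qquad S=1-Y=\frac ky,\qquad
U=\frac{\beta}{\alpha}\,\dot a\,a^{1-2n}y^{n-1}.
\end{equation}
Eq.~(\ref{eq:main}) reads $a\ddot a=\alpha y(U-1)$, so that $dS/S=-2\alpha(U-1)\,da/a$. Since $U^2$ is a constant multiple of $Y(y/a^2)^{2n-1}$, we obtain
\begin{equation}
\frac{dU}{U}=\frac{dY}{2Y}+\frac{\mu U-\nu}{U-1}\,\frac{dS}{S},\qquad
\mu=\frac12-n,\quad \nu=\mu\left(1+\frac1\alpha\right).
\label{eq:red}
\end{equation}
Here $\kappa:=\mu-\nu\ne0$. The substitution $\tilde S=1/S$, $\tilde Y=-Y/S$, with $U$ unchanged, preserves the form of Eq.~(\ref{eq:red}) and replaces its parameters by
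\begin{equation}
\tilde\mu=-\tfrac12-\mu,\qquad \tilde\nu=-\tfrac12-\nu .
\label{eq:dual}
\end{equation}
This duality exchanges $n$ and $3/2-n$.

Sections 2 and 3 give the solutions. Sections 4 and 5 show that there are no others.

\section{Flat Space Solutions}

For $k=0$ Eq.~(\ref{eq:main}) is separable in $H=\dot a/a$, as is well known. Either $H$ is constant, or
\begin{equation}
t=\int\frac{dH}{\beta H|H|^{2n}-(1+\alpha)H^2},\qquad \ln a=\int H\,dt .
\end{equation}
Thus every flat solution is exact, and the restrictions in the theorem are due entirely to the curvature.

\section{Non-flat Solutions}

\subsection{$n=1/2$}

Either $a$ is linear in $t$, or we can take $\tau=\dot a$ as the parameter, and then
\begin{equation}
\ln a=\int\frac{\tau\,d\tau}{\beta\tau\sqrt{\tau^2+k}-\alpha(\tau^2+k)},\qquad
t=\int\frac{da}{\tau}.
\end{equation}
The density is $\rho=3(\tau^2+k)/(8\pi Ga^2)$.

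\subsection{$n\ne1/2$, $\alpha=0$ ($\epsilon=-1/3$)}

Apart from the static solutions we have, with the same parameter and the same formula for the density,
\begin{equation}
a^{1-2n}=\frac{1-2n}{\beta}\int\frac{d\tau}{(\tau^2+k)^n},\qquad
t=\int\frac{da}{\tau}.
\end{equation}
The non-flat solution of \cite{PD} is the case $n=0$.

\subsection{$n=0$ and $n=3/2$}

Both values of $n$ lead to the equation
\begin{equation}
\Lambda\Lambda_{\sigma\sigma}+A(\Lambda_\sigma^2+\ell)=\Lambda\Lambda_\sigma .
\label{eq:aux}
\end{equation}
For $n=0$ this is Eq.~(\ref{eq:main}) with $\Lambda=\beta a$, $\sigma=\beta t$, $A=\alpha$ and $\ell=k$. In terms of $\Psi=\Lambda^2$,
\begin{equation}
a=\frac{\sqrt\Psi}{\beta},\qquad t=\frac\sigma\beta,\qquad
\rho=\frac{3\beta^2(\Psi_\sigma^2+4k\Psi)}{32\pi G\,\Psi^2}.
\label{eq:n0}
\end{equation}

For $n=3/2$ put $X=\dot a/\sqrt y$, $\Lambda=\beta k/a^2$ and $d\sigma=\Lambda\sqrt y\,dt/a$. From $\dot X=k\ddot a\,y^{-3/2}$ and $k/y=1-X^2$ we find
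\[
\Lambda_\sigma=-2X,\qquad \Lambda X_\sigma=\Lambda X-\alpha(1-X^2).
\]
This is Eq.~(\ref{eq:aux}) with $A=\alpha/2$ and $\ell=-4$, for both signs of $k$. Conversely, with $\Delta=16\Psi-\Psi_\sigma^2$, the model is recovered from $k=\operatorname{sign}\Delta$ and
\begin{equation}
a=\frac{\sqrt\beta}{\Psi^{1/4}},\qquad
t=\frac{k\sqrt\beta}{4}\int\frac{|\Delta|^{1/2}}{\Psi^{5/4}}\,d\sigma,\qquad
\rho=\frac{6\,\Psi^{3/2}}{\pi G\beta\,|\Delta|}.
\label{eq:n32}
\end{equation}

The six pairs (\ref{eq:list}) correspond to $A=1,\ 1/3,\ -1/3$. It remains to solve Eq.~(\ref{eq:aux}) for these values, in the form
\begin{equation}
\Psi_{\sigma\sigma}-\Psi_\sigma+\frac{A-1}{2}\frac{\Psi_\sigma^2}{\Psi}+2A\ell=0 .
\label{eq:psi}
\end{equation}

For $A=1$, that is for radiation with $n=0$ and for stiff matter with $n=3/2$, the equation is linear and
\begin{equation}
\Psi=C_1+C_2e^\sigma+2\ell\sigma .
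\label{eq:A1}
\end{equation}

For the other two values let $\chi=C_1\mathrm{Ai}(\tau)+C_2\mathrm{Bi}(\tau)$ and $R=\chi'/\chi$, so that $R'=\tau-R^2$. The solutions are
\begin{align}
A&=\tfrac13: & \Psi&=-\tfrac89\,\ell R^3, & \sigma&=-2\ln|\chi|, \label{eq:Ap}\\
A&=-\tfrac13: & \Psi&=\tfrac19\,\ell\,(R')^{-3}, & \sigma&=-\ln|\tau\chi^2-\chi'^2| . \label{eq:Am}
\end{align}
To check (\ref{eq:Ap}), put $\Psi=CR^3$ and $d\sigma=-2R\,d\tau$. Then $\Psi_\sigma=-\frac32CRR'$, and the left side of (\ref{eq:psi}) equals $\frac34C+\frac23\ell$. To check (\ref{eq:Am}), put $\Psi=C(R')^{-3}$ and $d\sigma=-d\tau/R'$. Then $\Psi_\sigma=3\Psi(1-2RR')$, and the left side equals $6C-\frac23\ell$.

In both cases any initial values $\Psi>0$ and $\Psi_\sigma$ determine real values of $R$, $R'$ and $\tau=R'+R^2$, and the scale of $\chi$ adjusts $\sigma$. So these are the general solutions, and the first part of the theorem is proved.

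For $n=0$, Eq.~(\ref{eq:A1}) is the radiation model of \cite{HKS}. The constant viscosity equation also reduces to $z\,dz/ds-z=\mathrm{const}\cdot s^{(\alpha-1)/(\alpha+1)}$, and the exponents $0$, $-1/2$, $-2$ that occur here are among the solvable ones in \cite{PZ}.

The value $n=3/2$ is that of Turok's string fluid \cite{Tur}. For the stiff solution, $\Delta_\sigma=-2\Psi_\sigma^2$. If $C_2>0$ and $\Psi$ has two zeros, then $\Delta<0$ beyond the larger zero. This interval describes an open universe that expands from $a=0$ to $a=\infty$ with bounded density, with $\rho\propto a^2$ at early times and $\rho\propto a^{-6}$ at late times.

\section{Conditions for Other Non-flat Solutions}

We first show that a single exact solution forces an algebraic property of Eq.~(\ref{eq:red}). We then turn that property into conditions on a few explicit integrals.

\subsection{Consequences of one exact solution}

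A \emph{projective triple} consists of rational 1-forms $\omega_0\neq0$, $\omega_1$, $\omega_2$ with
\begin{equation}
d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_2 .
\label{eq:triple}
\end{equation}
For any functions $g\ne0$ and $h$, the same relations hold for
\[
(g\omega_0,\ \omega_1-dg/g,\ \omega_2/g)\quad\text{and}\quad
(\omega_0,\ \omega_1+h\omega_0,\ \omega_2+h\omega_1+\tfrac12h^2\omega_0-dh).
\]
Suppose that $\omega_0=0$ is the equation $dv/dx=f(x,v)$, with $f$ rational. By these two operations we can arrange $\omega_0=dv-f\,dx$ and $\omega_1=-f_v\,dx$. Then $\omega_2=-f_{vv}\,dx+K\omega_0$ for some $K$, and the last relation in (\ref{eq:triple}) becomes
\begin{equation}
K_x+fK_v+2f_vK+f_{vvv}=0 .
\label{eq:K}
\end{equation}
We call the equation \emph{projective} if (\ref{eq:K}) has a rational solution. Since this is equivalent to the existence of a triple, it is invariant under birational changes of variables.

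The next lemma is a version, for parametric solutions, of theorems of Singer \cite{Sin} and Casale \cite{Cas} on first integrals. The proof uses the Godbillon--Vey construction \cite{CLPT}.

\begin{lemma}\label{l:proj}
If $dv/dx=f(x,v)$ has a parametric solution $x(\tau),v(\tau)$ whose components are classical and algebraically independent over $\C$, then the equation is projective.
\end{lemma}

\begin{proof}
Let $D=d/d\tau$. At each step of a tower, the derivations of $F_i$ over $F_{i-1}$ are spanned by derivations $\xi$ that commute with $D$. For an algebraic step there are none. For a transcendental integral $I$ take $\xi=\partial/\partial I$, and in case (d) take $\xi=\wp'\,\partial/\partial\wp$. In case (c) take the Lie algebra of the Picard--Vessiot group, whose dimension is the transcendence degree \cite[Chap.~1]{PS}. The derivations $D$ and $\xi$ extend to any finite extension $F$ of $F_i$ and still commute, and the $D$-constants of $F$ are $\C$.

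Regard $F$ as the function field of a complex variety. We prove by induction on $i$ that a nonzero 1-form $\omega$ over $F$ with $\omega\wedge d\omega=0$ and $\omega(D)=0$ is the first member of a projective triple. For $i=0$ there is no such form. Note that whenever $\omega$ vanishes on a vector field, its Lie derivative along that field is a multiple of $\omega$.

Suppose that $\omega(\xi)=0$ for all the $\xi$. After rescaling, $\omega=\sum g_j\,dx_j$ with $g_1=1$, where the $x_j$ are a transcendence basis of $F_{i-1}$. The form $\Lie_\xi\omega=\sum\xi(g_j)\,dx_j$ is a multiple of $\omega$ with no term in $dx_1$, so it is zero. Hence the $g_j$ are algebraic over $F_{i-1}$, and the induction hypothesis applies.

Otherwise rescale so that $\omega(\xi)=1$ for one $\xi$. Then $d\omega=\omega\wedge\Lie_\xi\omega$. The form $\Lie_D\omega$ is a multiple of $\omega$ that vanishes on $\xi$, so it is zero. Therefore all the forms $\Lie_\xi^j\omega$ are $D$-invariant. Invariant forms that are independent over $\C$ are independent over $F$, as one sees by applying $\Lie_D$ to a shortest linear relation. Consequently
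\[
\omega(z):=\exp(z\Lie_\xi)\,\omega=\sum_l u_l(z)\,\eta_l
\]
is a finite sum, with $u_l\in\C[[z]]$ and with forms $\eta_l$ independent over $F$. The identity $d\omega(z)=\omega(z)\wedge\partial_z\omega(z)$ reads
\[
\sum_l (u_l\partial_z)\otimes d\eta_l=\sum_{l<m}[u_l\partial_z,u_m\partial_z]\otimes\eta_l\wedge\eta_m .
\]
So the fields $u_l\partial_z$ span a finite dimensional Lie algebra, and they do not all vanish at $z=0$. By Lie's classification \cite[Chap.~2]{Olv}, a change of $z$ tangent to the identity maps such an algebra into the span of $\partial_z$, $z\partial_z$, $z^2\partial_z$. The last identity is unaffected by this change. We may thus assume $\omega(z)=\omega+z\omega_1+\frac12z^2\omega_2$, and comparing powers of $z$ gives (\ref{eq:triple}). This completes the induction.

Apply the result to $\omega=dv-f\,dx$. Restrict the triple to a surface that dominates the $(x,v)$ plane and is not contained in its polar set. This gives an algebraic solution $K$ of (\ref{eq:K}), and the mean of its conjugates is a rational solution.
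\end{proof}

We call a pair $(\mu,\nu)$ with $\mu\ne\nu$ \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(P)] Eq.~(\ref{eq:red}) is projective;
\item[(C)] Eq.~(\ref{eq:red}) has an algebraic solution curve on which neither $Y$ nor $U$ is constant.
\end{enumerate}
The duality (\ref{eq:dual}) preserves admissibility.

Suppose that a curved model with $n\ne1/2$ and $\alpha\ne0$ has an exact solution. It is not static, by (\ref{eq:main}), and $Y$ and $U$ are classical. If $Y$ were constant, then $\dot a$ would be constant and $U=1$, whereas $U\propto a^{1-2n}$. If $U$ were constant, Eq.~(\ref{eq:red}) would give $(U-1)S=2Y(\mu U-\nu)$ for all $Y$, and so $\mu=\nu$. Hence (C) holds if $Y$ and $U$ are algebraically dependent, and otherwise (P) holds by Lemma~\ref{l:proj}. It is therefore enough to find the admissible pairs.

\subsection{Three Abel forms}

Eq.~(\ref{eq:red}) can be written in three ways as
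\begin{equation}
w'=\theta_1+\theta_2/w ,
\label{eq:abel}
\end{equation}
where the prime now means $d/dx$. The first two have $x=Y$:
\begin{align*}
&\text{I:} & E&=Y^{-1/2}S^{-\mu}, & w&=E\,(U-1),\\
&\text{II:} & E&=Y^{1/2}S^{\nu}, & w&=E\,(U^{-1}-1).
\end{align*}
In both of them $d\ln(w+E)=\kappa\,(E/w)\,dS/S$, so that
\begin{equation}
\theta_1=-E'-\kappa E/S,\qquad \theta_2=-\kappa E^2/S .
\label{eq:th12}
\end{equation}

For the third we assume $\mu\nu\ne0$. We put $b=1/\nu$, $c=1/\mu$, and take $x=\phi=(U-1)/(\mu U-\nu)$:
\[
\text{III:}\qquad E=(\phi-b)^{b}(\phi-c)^{-c},\qquad w=E\,(S^{-1}-1-\phi/2).
\]
Here $dE/E=\phi\,dU/U$, and Eq.~(\ref{eq:red}) becomes $dE/E=[1-\phi S/(2Y)]\,dS/S$. This gives
\begin{equation}
\theta_1=-(1+\phi)E'-\tfrac12E,\qquad \theta_2=-\tfrac14\phi(\phi+2)EE' .
\label{eq:th3}
\end{equation}

In each form $(x,w/E)$ are birational coordinates. Let $M_j=\C(x)E^j$, so that $\theta_j\in M_j$. For elements of $M_j$ we write $f\equiv g$ when $f-g$ is the derivative of an element of $M_j$. The space $M_j$ contains a nonzero constant only if $E^j$ is rational; otherwise a primitive in $M_j$ is unique. We use the following elementary test.

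\begin{lemma}\label{l:beta}
Let $W=(x-x_1)^{e_1}(x-x_2)^{e_2}$ with $x_1\ne x_2$, and let $e_3=-e_1-e_2-2$. If $W=(gW)'$ with $g$ rational, then one of the exponents $e_1,e_2,e_3$ is a non-negative integer.
\end{lemma}

\begin{proof}
Suppose that none is. Integrate the expansions of $W$ at $x_1$, $x_2$ and $\infty$ term by term. An additive constant is allowed only when the exponent is an integer, hence negative, and then it does not affect the leading term. So $g$ vanishes at $x_1$ and $x_2$ and is $O(x)$ at infinity. It has no other poles, so $g=0$, a contradiction.
\end{proof}

Obstructions of this type, obtained by expanding along an invariant curve, were used in \cite{ALMP} against rational first integrals. What makes a complete classification possible here is that (P) and (C) lead to the same obstructions.

\begin{lemma}\label{l:key}
Let $(\mu,\nu)$ be admissible. Suppose that in one of the three forms $E$ is not rational and $\theta_1\not\equiv0$. Then $\theta_2\equiv0$. If moreover $E^2$ is not rational, there are $P_j\in M_j$ with
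\begin{equation}
P_2'=\theta_2,\qquad P_3'=\theta_1P_2,\qquad P_4'=\theta_1P_3,\qquad
12\,\theta_1P_4+\theta_2P_3\equiv0 .
\label{eq:P}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case} (P). Use the coordinates $x$ and $v=w/E$, and expand a solution of (\ref{eq:K}) at $v=\infty$ as $K=\sum_jQ_jE^{-j}v^{-j-2}$, with $Q_j\in M_j$. Then
\begin{equation}
Q_j'=(j+1)\theta_1Q_{j-1}+(j+2)\theta_2Q_{j-2}+6\theta_2\,\delta_{j2}.
\label{eq:Q}
\end{equation}

Suppose that the first nonzero coefficient $Q_l$ has $l\le1$. It is a constant, so $E^l$ is rational and $l\ne1$. Then $Q_{l+1}'=(l+2)Q_l\theta_1$ with $Q_{l+1}\in M_{l+1}=M_1$, which forces $l=-2$. In that case $E^2$ is rational, and $Q_{-1}$ is constant and hence zero. The next equation, $Q_0'=2Q_{-2}\theta_2$, shows that $\theta_2\equiv0$.

Otherwise $Q_j=0$ for $j\le1$. Write $Q_2=6P_2$, $Q_3=24P_3$ and $Q_4=120P_4+18P_2^2$. The equations (\ref{eq:Q}) for $j=2,3,4$ are the first three of (\ref{eq:P}). Since $\theta_1P_2^2=P_2P_3'\equiv-\theta_2P_3$, the equation for $j=5$ gives
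\[
0\equiv360\,\theta_1P_4+108\,\theta_1P_2^2+168\,\theta_2P_3+360\,\theta_1P_4
\equiv60\,(12\,\theta_1P_4+\theta_2P_3).
\]

\emph{Case} (C). Let $w_1,\dots,w_q$ be the solutions of (\ref{eq:abel}) given by the branches of the curve over the $x$ line. They are distinct and nonzero. There are also the obvious solutions $w=-E$ in forms I and II, and $w=-\phi E/2$ and $w=-(1+\phi/2)E$ in form III. We first show that $\sum w_i'$ is a constant linear combination of the derivatives of the obvious solutions.

Compare the poles and residues of the two sides of (\ref{eq:red}) on the normalized curve. A zero or pole of $U$ must lie over $Y=0$, $1$ or $\infty$. At a point where $U\ne0,\infty$, a zero of $S$ requires $\phi=\infty$ and a pole of $S$ requires $\phi=-2$. The values $U=0,\infty$ correspond to $\phi=b,c$. So the finite zeros and poles of $\prod U_i(Y)$ lie in $\{0,1\}$, and those of $\prod S_i(\phi)$ lie in $\{b,c,-2\}$.

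Two different solutions $w,w_0$ satisfy $\theta_2/w=-w_0[\ln(w-w_0)]'$. Take $w_0=-E$ in forms I and II, where $w-w_0=EU^{\pm1}$. Take $w_0=-(1+\phi/2)E$ in form III, where $w-w_0=E/S$. It follows that
\[
\sum w_i'=q\theta_1-w_0\Big[\ln\prod(w_i-w_0)\Big]'
\]
belongs to the complex vector space
\[
V=E\Big\langle\frac1Y,\frac1S\Big\rangle\quad\text{(I, II)},\qquad
V=E\Big\langle1,\frac1{\phi-b},\frac1{\phi-c}\Big\rangle\quad\text{(III)}.
\]
The derivatives of the obvious solutions lie in $V$, and they are independent because $E$ is not rational. Since $\theta_1\not\equiv0$, they form a basis of $V$ together with $\theta_1$. As $\sum w_i'\equiv0$, its component along $\theta_1$ vanishes, as claimed.

Now add the obvious solutions to the list of the $w_i$. We have found constants $\gamma_i$, not all zero, such that the sums $\pi_j=\sum\gamma_iw_i^j\in M_j$ satisfy $\pi_1'=0$. Hence $\pi_1=0$. For $j\ge2$, Eq.~(\ref{eq:abel}) gives
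\[
\pi_j'=j\,(\theta_1\pi_{j-1}+\theta_2\pi_{j-2}).
\]
Some $\pi_j$ is nonzero, by the Vandermonde determinant. If $\pi_0=0$, the first nonzero $\pi_j$ is a constant, so $M_{j+1}=M_1$. Then $\pi_{j+1}'=(j+1)\pi_j\theta_1$ contradicts $\theta_1\not\equiv0$.

We may therefore normalize $\pi_0=1$. Write $\pi_2=2P_2$, $\pi_3=6P_3$ and $\pi_4=24P_4+4P_2^2$. The first three equations of (\ref{eq:P}) follow, and $\pi_5'\equiv10\,(12\,\theta_1P_4+\theta_2P_3)$ gives the last.
\end{proof}

\section{Absence of Other Non-flat Solutions}

Throughout this section $(\mu,\nu)$ is admissible.

\subsection{Restriction on $\mu$}

In form I the function $E$ is not rational. Also $\theta_2=-\kappa Y^{-1}S^{-2\mu-1}$ has a nonzero residue at $Y=0$, so $\theta_2\not\equiv0$. By Lemma~\ref{l:key},
\[
\theta_1\equiv-\kappa\,Y^{-1/2}S^{-\mu-1}\equiv0 .
\]
By Lemma~\ref{l:beta}, either $\mu=-N$ or $\mu=N-\frac12$, with $N$ a positive integer. This already excludes all $0<n<3/2$, $n\neq1/2$, when $\alpha\ne0$. The duality exchanges the two series, so from now on we assume
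\begin{equation}
\mu=N-\tfrac12,\qquad\tilde\mu=-N .
\end{equation}

\subsection{Restrictions on $\nu$}

In form II the function $E$ is again not rational, and
\[
\theta_1\equiv-\kappa\,Y^{1/2}S^{\nu-1},\qquad \theta_2=-\kappa\,YS^{2\nu-1}.
\]
For $\nu=0$ and $\nu=-\frac12$ we have $\theta_1\not\equiv0$ by Lemma~\ref{l:beta}, while $\theta_2$ has a nonzero residue at $S=0$. Therefore $\nu\ne0$ and $\tilde\nu\neq0$.

Suppose that $2\nu\notin\Z$. Then $\theta_1\not\equiv0$, $E^2$ is not rational, and
\begin{equation}
\theta_1=-\tfrac12Y^{-1/2}S^{\nu-1}\,[1+(2\mu-4\nu-1)Y],\qquad
P_2=\frac{\kappa\,S^{2\nu}(1+2\nu Y)}{2\nu(2\nu+1)} .
\label{eq:P2}
\end{equation}
Differentiating $Y^{j+1/2}S^\lambda$ gives the reduction rule
\begin{equation}
(2j+1)\,Y^{j-1/2}S^{\lambda-1}\equiv(2j+1+2\lambda)\,Y^{j+1/2}S^{\lambda-1}.
\label{eq:rule}
\end{equation}
With $\lambda=3\nu$ and $j=0,1$ it yields
\[
\theta_1P_2\equiv-\frac{\kappa\,(\mu+\nu+4\mu\nu)}{2\nu(2\nu+1)^2}\;Y^{1/2}S^{3\nu-1}.
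\]
Lemma~\ref{l:key} requires $\theta_1P_2\equiv0$. The three exponents are $\frac12$, $3\nu-1$ and $3\tilde\nu$, so in all cases
\begin{equation}
2\nu\in\Z,\quad\text{or}\quad 3\nu\in\Z_{>0},\quad\text{or}\quad 3\tilde\nu\in\Z_{>0},\quad\text{or}\quad b+c=-4 .
\label{eq:c2}
\end{equation}
Each of the first three alternatives implies $6\nu\in\Z$.

In form III, integration by parts gives
\begin{equation}
\theta_1\equiv\tfrac12E,\qquad\theta_2\equiv\tfrac14(\phi+1)E^2 .
\label{eq:th3r}
\end{equation}
We claim that
\begin{equation}
2b\in\Z_{>0},\quad\text{or}\quad 2c\in\Z_{<0},\quad\text{or}\quad 2(c-b)\in\Z_{\ge3},\quad\text{or}\quad c=3b+2 .
\label{eq:c3}
\end{equation}
If $E$ is rational, then $b$ and $c$ are nonzero integers and one of the first three alternatives holds. The same is true if $\theta_1\equiv0$, by Lemma~\ref{l:beta}. In the remaining case $(\phi+1)E^2\equiv0$ by Lemma~\ref{l:key}. Then $c-b\ne1$, since otherwise this function has a nonzero residue at infinity. Differentiating $(\phi-b)(\phi-c)E^2$ we get
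\[
(\phi+1)E^2\equiv\frac{3b-c+2}{2(b-c+1)}\,E^2,
\]
and Lemma~\ref{l:beta} applied to $E^2$ gives (\ref{eq:c3}). By duality, (\ref{eq:c3}) also holds for $\tilde b=1/\tilde\nu$ and $\tilde c=-1/N$.

\subsection{$N=1$ ($n=0$ or $n=3/2$)}

Here $c=2$, so (\ref{eq:c3}) shows that $2b=2/\nu$ is an integer. Together with (\ref{eq:c2}) and $\nu\ne\pm\frac12$, this leaves
\[
\nu\in\{1,\ 2,\ -1,\ -2,\ \tfrac23,\ -\tfrac16,\ \tfrac13\}.
\]
We exclude the last four values.

For $\nu=-2$ and $\nu=\frac23$ we have $b=-\frac12$ and $b=\frac32$. In form III, $E$ is not rational and $\theta_1\not\equiv0$. The residue of $(\phi+1)E^2$ at $\phi=2$ is $b^2(2b-1)(2-b)^{2b-3}\ne0$, which contradicts Lemma~\ref{l:key}.

For $\nu=-\frac16$ and $\nu=\frac13$ we use form II. None of $E^2,E^3,E^4$ is rational, so the $P_j$ are unique. The expressions below can be checked by differentiation, with $\theta_1$ from (\ref{eq:P2}). For $\nu=-\frac16$,
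\begin{gather*}
P_2=S^{-1/3}(Y-3),\qquad P_3=\tfrac13Y^{1/2}S^{-1/2}(Y+9),\\
P_4=\tfrac1{12}S^{-2/3}(Y^2+48Y-99).
\end{gather*}
The rule (\ref{eq:rule}) with $\lambda=-\frac56$ then gives
\begin{align*}
12\,\theta_1P_4+\theta_2P_3&=-\tfrac1{18}Y^{-1/2}S^{-11/6}(10Y^3+333Y^2-162Y-891)\\
&\equiv\tfrac{405}{4}\,Y^{-1/2}S^{-11/6}.
\end{align*}
For $\nu=\frac13$,
\begin{gather*}
P_2=\tfrac1{20}S^{2/3}(2Y+3),\qquad P_3=\tfrac1{300}Y^{1/2}(8Y^2+10Y-45),\\
P_4=-\tfrac1{6000}S^{1/3}(32Y^3+64Y^2-429Y+63).
\end{gather*}
The rule (\ref{eq:rule}) with $\lambda=\frac23$ then gives
\begin{align*}
12\,\theta_1P_4+\theta_2P_3&=\frac{567-4617Y+5949Y^2-530Y^3-424Y^4}{9000\,Y^{1/2}S^{1/3}}\\
&\equiv\tfrac{81}{5000}\,Y^{-1/2}S^{-1/3}.
\end{align*}
By Lemma~\ref{l:beta} neither result is $\equiv0$, which contradicts (\ref{eq:P}). Only $\nu=1,2,-1$ remain.

\subsection{$N\ge2$}

Now $c=2/m$, where $m=2N-1\ge3$ is odd.

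If $b+c=-4$, then $b<0<c$, the number $2(c-b)=8+8/m$ is not an integer, and $c=3b+2$ would mean $c=-\frac52$. This contradicts (\ref{eq:c3}). Hence one of the first three alternatives of (\ref{eq:c2}) holds, and $6\nu\in\Z$.

We go through (\ref{eq:c3}). If $c=3b+2$, then $6\nu=-9m/(m-1)$, which is not an integer. If $2(c-b)=j\ge3$, then $6\nu=-12m/(jm-4)$. Since $jm-4$ is prime to $m$, it divides 12. So $jm=10$ or $16$, which is impossible for $j\geq3$ and odd $m\geq3$. Therefore $2b\in\Z_{>0}$, and (\ref{eq:c2}) leaves five values:
\begin{equation}
\nu=2,\ 1,\ \tfrac23,\ \tfrac12,\ \tfrac13,\qquad\text{with}\qquad
\tilde b=-\tfrac25,\ -\tfrac23,\ -\tfrac67,\ -1,\ -\tfrac65 .
\label{eq:five}
\end{equation}

Next apply (\ref{eq:c3}) to the dual pair. For these five values $\tilde b<0$, $\tilde c-\tilde b<\frac32$ and $3\tilde b+2\ne-1/N$. So $2\tilde c$ is an integer, that is, $N=2$.

We continue with form III of the dual equation and drop the tildes. Thus $c=-\frac12$, and $b$ takes the values of $\tilde b$ in (\ref{eq:five}). With $z=\phi-b$ and $e=b+\frac12$ we have $E=z^b(z+e)^{1/2}$. This is not rational, and $\theta_1\not\equiv0$ by Lemma~\ref{l:beta}.

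For $b=-1$ the function $(\phi+1)E^2=(\phi+\frac12)/(\phi+1)$ has a nonzero residue, which contradicts Lemma~\ref{l:key}.

For $b=-\frac25,-\frac67,-\frac65$ the function $E^2$ is not rational. We have $P_2=-\frac18\phi(\phi+2)E^2+\frac14J$, where $J'=(\phi+1)E^2$, that is,
\[
J=z^{2b+1}\left[\frac{z^2}{2b+3}+\frac{(4b+3)z}{4(b+1)}+\frac{b+1}{2}\right].
\]
Writing $\theta_1=\frac12E-[(1+\phi)E]'$ and integrating by parts,
\[
48\,\theta_1P_2\equiv(3\phi+2)(3\phi+4)E^3+6EJ .
\]
The right side is a cubic polynomial in $z$ times $W=z^{3b}(z+e)^{1/2}$. Differentiating $z^{j+1}(z+e)W$ gives
\[
z^{j+1}W\equiv-\frac{(2b+1)(3b+j+1)}{6b+2j+5}\,z^jW .
\]
Using this for $j=2,1,0$ we obtain
\[
48\,\theta_1P_2\equiv\frac{3(2b+1)(3b+2)(4b^2+15b+10)}{(6b+5)(b+1)(2b+3)^2}\,W .
\]
For the three values of $b$ the coefficient is nonzero, and $W\not\equiv0$ by Lemma~\ref{l:beta}. This contradicts (\ref{eq:P}).

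The last value, $b=-\frac23$, corresponds to the original pair $(\mu,\nu)=(\frac32,1)$. We reduce it to the pair $(\frac12,\frac13)$. For both pairs, Eq.~(\ref{eq:red}) is taken into
\begin{equation}
r\,dr=(r-2s^2)\,ds
\label{eq:lien}
\end{equation}
by a birational substitution, namely
\begin{align*}
(\tfrac32,1):&\quad s=\frac{YS}{U},\quad r=\frac{YS(U-S)}{U^2};\\
(\tfrac12,\tfrac13):&\quad s=\frac{YS}{3U^2},\quad r=\frac{2Y^2S}{9U^3}.
\end{align*}
The inverse of the first is $Y=s^2/(s-r)$, $U=YS/s$. The inverse of the second is $Y=3r^2/(3r^2+4s^3)$, $U=2rs/(3r^2+4s^3)$. So property (P) passes from the first pair to the second.

Property (C) passes as well. The first substitution is injective where $YSU\ne0$. The inverse of the second is injective, with $YSU\neq0$, off the curves $s=0$, $r=0$ and $3r^2+4s^3=0$, none of which solves (\ref{eq:lien}). Finally, in the region $YSU\ne0$ no solution curve of (\ref{eq:red}) has $Y$ or $U$ constant. Since $(\frac12,\frac13)$ is not admissible, neither is $(\frac32,1)$.

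\medskip

We conclude that every admissible pair is one of
\[
(\tfrac12,1),\quad(\tfrac12,2),\quad(\tfrac12,-1),\quad
(-1,-\tfrac32),\quad(-1,-\tfrac52),\quad(-1,\tfrac12).
\]
With $n=\frac12-\mu$ and $\alpha=\mu/(\nu-\mu)$ these are the six models (\ref{eq:list}). This completes the proof of the theorem.

The argument also rules out implicit general solutions. Suppose that Eq.~(\ref{eq:red}) has a first integral built from $Y$ and $U$ by algebraic operations, integrals, exponentials and Riccati equations. Then it has one whose Schwarzian derivative with respect to $U$ is rational \cite{Cas}, \cite[Prop.~14]{CC}. That Schwarzian solves (\ref{eq:K}), so the model is one of the six.

In the range $0\le\epsilon\le1$ the solvable curved models are those with $n=1/2$, radiation with constant viscosity, and the string viscosity with $\epsilon=1/9$ or $\epsilon=1$. Dust and the vacuum-like fluid $\epsilon=-1$ have exact curved solutions only for $n=1/2$. A viscosity proportional to the density, whose flat model is elementary, allows an exact curved solution only for $\epsilon=-1/3$.

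\end{document}
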